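\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,times}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\H{\mathbb{H}}
\def\cW{\mathcal{W}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\Ek{\mathbb{E}^3(\kappa,\tau)}
\def\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Weingarten spheres in homogeneous three-manifolds]
{A short proof of the rotational symmetry of Weingarten spheres
in homogeneous three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a sphere immersed in a homogeneous space $M=\Ek$, and suppose
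that its mean, extrinsic and Gauss curvatures obey a smooth elliptic relation.
G\'alvez and Mira showed that $\Sigma$ is rotational whenever a certain
canonical solution has bounded second fundamental form. We give a short proof,
based on one first order ODE and one quadratic differential, which does not
need that hypothesis. We also show that the embeddedness assertion in their
theorem fails in its stated generality when $\tau\neq0$, and we prove a
corrected version of it.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $K_e$ be the mean and extrinsic curvatures of an oriented surface
in a Riemannian three-manifold. The surface is called \emph{elliptic
Weingarten} when
\begin{equation}\label{ew}
H=\phi(H^2-K_e),\qquad \phi\in C^\infty([0,\infty)),\qquad 4t\,\phi'(t)^2<1 .
\end{equation}
In a space form, the immersed spheres with this property are round, by work of
Hopf \cite{Ho}, Hartman and Wintner \cite{HW} and Chern \cite{Ch}. The next
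ambient spaces to consider are the simply connected homogeneous manifolds
$\Ek$, whose isometry group is four-dimensional. There, Abresch and Rosenberg
\cite{AR1,AR2} showed that spheres of constant mean curvature are rotational.

Problem (P) of G\'alvez and Mira \cite{GM3} asks whether the same is true for
every equation \eqref{ew}. They answered it under a boundedness hypothesis,
recalled below, which they verified in $\H^2\times\R$ and for several families
of equations. Fern\'andez \cite{F} later verified it for uniformly elliptic
equations in $\S^2\times\R$. One consequence of the proof given here is that
the hypothesis can be dropped.

\begin{theorem}\label{thP}
In every space $\Ek$, all immersed elliptic Weingarten spheres are rotational.
\end{theorem}

The main theorem of \cite{GM3} concerns a wider family of equations. Write
$\pi:M=\Ek\to\mathbb{M}^2(\kappa)$ for the canonical fibration and $\xi$ for
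the unit vertical Killing field. A surface with unit normal $\eta$ has
\emph{angle function} $\nu=\langle\eta,\xi\rangle$, and by the Gauss equation
its intrinsic curvature is $K_e+\tau^2+(\kappa-4\tau^2)\nu^2$. A \emph{general
Weingarten class} $\cW$ consists of the solutions of an equation
\begin{equation}\label{gw}
H=\Phi(H^2-K_e,\nu^2),\qquad
\Phi=\Phi(t,v)\in C^\infty([0,\infty)\times[0,1]),\qquad 4t\,\Phi_t^2<1 .
\end{equation}
Its \emph{canonical rotational example} $S$ is the inextendible rotational
surface in $\cW$ that meets its axis orthogonally. We will not use the
existence and uniqueness of $S$ proved in \cite{GM3}, so the reader may take
$S$ to be any surface with these properties.

\begin{theorem}\label{main}
Let $\Sigma$ be an immersed sphere in a general Weingarten class $\cW$ of
$M=\Ek$. Then:
\begin{enumerate}
\item $\Sigma$ is a sphere of revolution, and it is congruent to $S$.
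\item Consequently, $\cW$ contains no spheres if $S$ is not compact.
\item Suppose that $M$ is not compact. If $\tau=0$, or if $H$ does not change
sign on $\Sigma$, then $\Sigma$ is embedded.
\item Either $\Sigma$ is a slice of $\S^2(\kappa)\times\R$, or it is a bigraph.
\item $\Sigma$ is preserved by the half-turn about a geodesic that meets its
axis orthogonally.
\item If $\Sigma$ is not a slice, $\nu$ is strictly monotonic along its profile
curve.
\end{enumerate}
\end{theorem}

Here a \emph{half-turn} is a rotation of angle $180^\circ$. A \emph{bigraph} is
a union of two compact embedded rotational disks with common boundary, whose
interiors are mapped diffeomorphically by $\pi$ onto one and the same domain.

Let us compare this statement with \cite[Theorem 1.6]{GM3}. Items (1), (2) and
(4)--(6) are obtained there assuming that $S$ has bounded second fundamental
form. We make no assumption on $S$, and so Theorem \ref{thP} is a particular
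case of item (1).

Item (3) is stated in \cite{GM3} for all non-compact $M$, with no condition on
$\tau$ or $H$. We do not prove it in that form, because in that form it is
false.

\begin{proposition}\label{counter}
Every space $\Ek$ with $\tau\neq0$ contains a non-embedded rotational sphere
that satisfies $H=\Phi(\nu^2)$ for some $\Phi\in C^\infty([0,1])$.
\end{proposition}

This sphere is the canonical example of its class, so it meets all the
hypotheses of \cite[Theorem 1.6]{GM3}. The corrected item (3) still covers the
embeddedness statements in \cite[Theorems 1.3--1.5]{GM3}, where $\tau=0$,
$K_e>0$ and $H>0$, respectively.

The proof in \cite{GM3} constructs $S$ by the continuity method, shows that its
angle function is monotonic, and classifies the ways in which $S$ can end. It
then builds a transitive family of surfaces, separately for each of the three
topological types of $M$, and applies the uniqueness theorem of \cite{GM2}.
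We avoid these steps by using $1-\nu^2$ as the independent variable. We look
for a function $g$ such that
\[
Q\,dz^2=\big(p-2g(1-\nu^2)\,A^2\big)\,dz^2
\]
obeys a Beltrami inequality, where $p\,dz^2$ is the Hopf differential and
$A=\langle\xi,\partial_z\rangle$. This is a first order ODE for $g$ on $[0,1]$.
The compactness of $\Sigma$ lets us solve it on the whole interval, in two
ways: we may cut off $\Phi$ for large $t$, and we may touch $\Sigma$ with a
cone. Then $Q=0$ on $\Sigma$, and the symmetries follow from uniqueness for
ODEs.

Several ingredients have precedents. For constant $H$, the differential $Q$ is
a multiple of the Abresch--Rosenberg differential. Non-holomorphic versions
built from a model sphere appear in \cite{DM,GM1}, and $Q$ is the $(2,0)$-part
of the comparison tensor of \cite{GM2}. For related complex-analytic proofs of
Hopf-type theorems, see \cite{ACT,AlR,Br}. The cones are those of
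\cite[Lemma 4.3]{GM3}, where they serve a different purpose, and cutting off a
nonlinearity is a standard device. No result of \cite{GM2,GM3} is used. Apart
from textbook facts, we rely only on Daniel's structure equations \cite{D} and
on the representation theorem of Bers and Nirenberg \cite{BN}.

Section \ref{sec2} collects these preliminaries. The ODE is solved in Section
\ref{sec3}, and the inequality for $Q$ is derived in Section \ref{sec4}.
Theorem \ref{main} is proved in Section \ref{sec5}, and Proposition
\ref{counter} in Section \ref{sec6}.

\section{Surfaces in homogeneous three-manifolds}\label{sec2}

All surfaces are smooth, connected and oriented. We write
$c=\kappa-4\tau^2$ and $t=H^2-K_e$.

\subsection{The spaces $\Ek$}
Every isometry of $M$ sends $\xi$ to $\pm\xi$. The orientation preserving ones
act transitively on $M$ and preserve $\cW$. They include the half-turns about
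horizontal geodesics, which reverse $\xi$, and the rotations about any fiber.
The rotations about a fiber act freely outside their fixed set. This set is
the fiber itself, together with the antipodal fiber if
$M=\S^2(\kappa)\times\R$.

In cylindrical coordinates $(\rho,\theta,x_3)$ around a fiber,
$\xi=\partial_{x_3}$ and the metric is
\[
\mu^2(d\rho^2+\rho^2d\theta^2)+(dx_3-\tau\mu\rho^2d\theta)^2,\qquad
\mu=(1+\kappa\rho^2/4)^{-1}>0 .
\]
These coordinates are global if $\kappa\le0$, and they omit only the antipodal
fiber in $\S^2(\kappa)\times\R$. The fields $e_1=\mu^{-1}\partial_\rho$,
$e_2=(\mu\rho)^{-1}\partial_\theta+\tau\rho\,\xi$ and $\xi$ are orthonormal,
and the volume density is $\mu^2\rho$. A rotational surface with unit normal
$\eta=-ae_1+\nu(\tau\rho e_2+\xi)$, where $a$ and $\nu$ depend only on $\rho$,
therefore has
\begin{equation}\label{div}
2H=-\operatorname{div}\eta=\frac{(\mu\rho a)'}{\mu^2\rho}.
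\end{equation}
For an upwards-oriented graph $x_3=\varphi(\rho)$ we have $a=\nu\varphi'/\mu$,
so that
\begin{equation}\label{graph}
\nu^{-2}=1+\tau^2\rho^2+(\varphi'/\mu)^2,\qquad
(\rho\nu\varphi')'=2H\mu^2\rho .
\end{equation}

\subsection{The structure equations}
Let $z$ be a conformal parameter on a surface with metric $\lambda|dz|^2$ and
second fundamental form $II$. Put $p=II(\partial_z,\partial_z)$ and
$A=\langle\xi,\partial_z\rangle$. Then $\sqrt t=2|p|/\lambda$ and
$1-\nu^2=4|A|^2/\lambda$. The Codazzi equation and the identity
$\overline\nabla_X\xi=\tau X\times\xi$ take the following form
(see \cite{D,FM}):
\begin{align}
p_{\bar z}&=\tfrac{\lambda}{2}\,(H_z+c\,\nu A),\label{cod}\\
A_{\bar z}&=\tfrac{\lambda}{2}\,\nu\,(H+i\tau),\qquad
A_z=\nu p+(\log\lambda)_z\,A,\label{eqA}\\
\nu_z&=-(H-i\tau)A-\tfrac{2}{\lambda}\,p\,\bar A .\label{eqnu}
\end{align}

\subsection{A vanishing lemma}
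Suppose that a $C^1$ complex function $f$ satisfies, near a point,
\begin{equation}\label{belt}
|f_{\bar z}|\le k|f_z|+C|f|\qquad\text{for some constants $k<1$ and $C$.}
\end{equation}
The theorem of Bers and Nirenberg \cite{BN} states that, near that point,
$f=e^{\sigma}\cdot(f_0\circ\chi)$, where $\sigma$ is continuous, $f_0$ is
holomorphic and $\chi$ is an orientation preserving homeomorphism.

\begin{lemma}\label{hopf}
Let $f\,dz^n$, $n\ge1$, be a smooth differential on a connected Riemann
surface, and assume that \eqref{belt} holds near every point. Then $f$ vanishes
identically in each of these cases:
\begin{enumerate}
\item[(a)] the surface is a sphere;
\item[(b)] in some chart, $f\,dz^n$ is invariant under the rotations
$z\mapsto e^{i\theta}z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ does not vanish identically, the representation above and connectedness
show that its zeros are isolated and have positive winding number. In case (a)
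these numbers must add up to $-2n$, by the Poincar\'e--Hopf theorem. In case
(b) we have $f(e^{i\theta}z)=e^{-in\theta}f(z)$, so the origin is a zero with
winding number $-n$. Both are impossible.
\end{proof}

Case (b) applies to any invariant differential on a rotational surface that
meets its axis orthogonally: uniformize a small geodesic disk centered at the
point on the axis.

\section{General Weingarten classes with a compact surface}\label{sec3}

Throughout this section $\Sigma$ is a compact surface in $\cW$.

\subsection{Cutting off the equation}\label{cut}
Let $t_\Sigma=\max_\Sigma t$. Choose a smooth function $\beta$ on $[0,\infty)$
with $0\le\beta'\le1$, such that $\beta(s)=s$ for $s\le\sqrt{t_\Sigma}+1$ and
$\beta$ is constant for large $s$. Replace $\Phi(t,v)$ by
$\Phi(\beta(\sqrt t)^2,v)$. This changes nothing for $t\le t_\Sigma$, so
$\Sigma$ solves the new equation too. For the rest of this section $\Phi$
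denotes the new function. It satisfies
\begin{equation}\label{unif}
\Phi \text{ and } \Phi_v \text{ are bounded},\qquad
2\sqrt t\,|\Phi_t|\le k<1 ,
\end{equation}
for a constant $k$. In particular, $\Phi$ is $k$-Lipschitz as a function of
$\sqrt t$.

\subsection{Comparison with cones}

\begin{lemma}\label{cone}
If $v\in[0,1)$ and $H_1\in\R$ satisfy $H_1=\Phi(H_1^2+\tau^2,v)$, then
\[
4H_1^2+4\tau^2v+\kappa(1-v)>0 .
\]
\end{lemma}

\begin{proof}
Suppose instead that $E:=-4\tau^2v-\kappa(1-v)\ge4H_1^2$. Then $\kappa\le0$, so
the cylindrical coordinates are global. Define $a(\rho)>0$ and $f:M\to\R$ by
\[
a^2=1-v-v\tau^2\rho^2=\frac{1-v}{\mu}+\frac{E\rho^2}{4},\qquad
f=\sqrt v\,x_3-\int_0^\rho\mu a\,d\rho .
\]
Away from the axis, $\nabla f=-ae_1+\sqrt v\,(\tau\rho e_2+\xi)$ is a unit
field. The level surfaces of $f$, oriented by $\nabla f$, thus have constant
angle function $\sqrt v<1$. We mark their curvatures with a subscript $0$.
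Equations \eqref{eqnu} and \eqref{div} give
\[
t_0=H_0^2+\tau^2,\qquad
2H_0=\frac a\rho+\frac{E\rho}{4a}>\sqrt E\ge2|H_1| .
\]
The strict inequality is that of the arithmetic and geometric means, since
$4a^2>E\rho^2$.

Let $q$ be a minimum point of $f$ on $\Sigma$. It is not on the axis, because
$f=\sqrt v\,x_3-\sqrt{1-v}\,\rho+O(\rho^2)$ has a concave corner along any
curve that crosses the axis with non-vertical velocity. Hence at $q$ we have
$\eta=\pm\nabla f$ and $\nu^2=v$, and the form $\pm II-II_0$ is positive
semidefinite. The operator norm of its trace-free part is then at most half its
trace. As $\sqrt t$ is the operator norm of the trace-free part of $II$, we get
\[
|\sqrt t-\sqrt{t_0}|\le|H|-H_0\qquad\text{at } q.
\]
For $t_1=H_1^2+\tau^2$ we also have $|\sqrt{t_0}-\sqrt{t_1}|\le H_0-|H_1|$.
Therefore
\[
0<|H|-|H_1|\le|\Phi(t,v)-\Phi(t_1,v)|\le k\,|\sqrt t-\sqrt{t_1}|
\le k\,(|H|-|H_1|),
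\]
which is absurd.
\end{proof}

\subsection{An ordinary differential equation}
To a complex function $w(u)$, $u\in[0,1]$, we associate
\[
\cH=\Phi(|w|^2,1-u),\qquad h=\cH-i\tau,\qquad m=h+w .
\]
Note that $\cH'=2\Phi_t\re(\bar ww')-\Phi_v$. The equation to be solved is
\begin{equation}\label{ode}
\bar m\,w'-m\,\cH'=R,\qquad R:=\frac{w(\bar w-\bar h)}{u}+\frac c2 .
\end{equation}
For instance, if $\Phi$ is constant and $h\ne0$, then $w=cu/(4\bar h)$ is a
solution.

\begin{proposition}\label{sol}
Assume that $(\Phi(0,1),\tau)\neq(0,0)$. Then there is a function
$w\in C^\infty([0,1],\C)$ with $w(0)=0$ that solves \eqref{ode} on $(0,1]$, and
for which $m$ never vanishes on $[0,1]$.
\end{proposition}

\begin{proof}
Extend $\Phi$ smoothly to values of $v$ slightly outside $[0,1]$. Where
$m\neq0$, equation \eqref{ode} reads
\begin{equation}\label{normal}
(I-P)\,w'=\frac{R-m\Phi_v}{\bar m},\qquad
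P(\zeta):=2\,\frac{m}{\bar m}\,\Phi_t\re(\bar w\zeta).
\end{equation}
By \eqref{unif}, the real-linear map $P$ has norm at most $k$. So
\eqref{normal} has the form $uw'=F(u,w)$, with $F$ smooth on $\{m\neq0\}$.

\smallskip
\noindent\emph{Step 1: the solution near $u=0$.} At $(u,w)=(0,0)$ we have
$m=h\neq0$ and $P=0$. Hence $F(0,w)=-w+O(|w|^2)$. The vector field
$(u,F(u,w))$ on $\R\times\C$ thus has a zero at the origin with eigenvalues
$1,-1,-1$ and stable eigenspace $\{u=0\}$. Its unstable manifold is a smooth
invariant curve transverse to $\{u=0\}$. It is therefore the graph of a smooth
solution $w(u)$ with $w(0)=0$.

Continue this solution to the right as far as possible in $[0,1]$, keeping
$m\neq0$. If $w$ and $1/m$ remain bounded, it extends to all of $[0,1]$, since
the equation is regular where $u>0$ and $m\ne0$.

\smallskip
\noindent\emph{Step 2: $w$ is bounded.} The functions $h$ and $\Phi_v$ are
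bounded. So, when $|w|$ is large and $u$ is bounded away from zero, we have
$|m|\ge|w|/2$, and \eqref{normal} gives $|w'|\le C|w|$. The bound follows from
Gronwall's inequality.

\smallskip
\noindent\emph{Step 3: $1/m$ is bounded.} Suppose not. For large $j$, let $u_j$
be the first value at which $|m|=1/j$. Then $(|m|^2)'(u_j)\le0$, and $u_j$
increases to a limit $1-v\in(0,1]$. Along a subsequence, $\cH(u_j)$ tends to
some $H_1$, and $w(u_j)$ tends to $-(H_1-i\tau)$. Thus
$H_1=\Phi(H_1^2+\tau^2,v)$, and by Lemma \ref{cone}
\[
R(u_j)\longrightarrow R_\infty=\frac{2(H_1^2+\tau^2)}{1-v}+\frac c2
=\frac{4H_1^2+4\tau^2v+\kappa(1-v)}{2(1-v)}>0 .
\]
Put $X=\bar mw'$ and $Y=m\cH'$. By \eqref{ode} and \eqref{unif},
\[
X-Y=R,\qquad |Y|\le k|X|+C|m|,\qquad \tfrac12(|m|^2)'=\re(X+Y).
\]
The first two relations show that $X(u_j)$ and $Y(u_j)$ are bounded. Along a
further subsequence they have limits $X_\infty,Y_\infty$, with
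$X_\infty-Y_\infty=R_\infty$ and $|Y_\infty|\le k|X_\infty|$. Since $R_\infty$
is real and positive,
\[
(1-k^2)|X_\infty|^2\le|X_\infty|^2-|Y_\infty|^2
=R_\infty\re(X_\infty+Y_\infty)\le0 .
\]
So $X_\infty=Y_\infty=0$, which contradicts $R_\infty>0$.
\end{proof}

\section{A quadratic differential for general Weingarten surfaces}\label{sec4}

In this section $\Phi$ is any function as in \eqref{gw}, and
$w\in C^\infty([0,1],\C)$ is a solution of \eqref{ode} with $w(0)=0$. The
function $g=w/u$ is smooth on $[0,1]$, and in terms of it \eqref{ode} becomes
\begin{equation}\label{odeg}
\bar m\,u\,g'+2\bar h\,g=m\,\cH'+\frac c2 .
\end{equation}
On a surface we evaluate $g,w,\cH,h,m$ at $u=1-\nu^2=4|A|^2/\lambda$, and we
define
\[
Q=p-p_0,\qquad p_0=2gA^2 .
\]
Then $Q\,dz^2$ is a globally defined smooth quadratic differential. As it is
even in $\xi$, it is invariant under orientation preserving isometries of $M$.

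\begin{lemma}\label{ineq}
On any surface that solves \eqref{gw}, the function $Q$ satisfies \eqref{belt}
near every point.
\end{lemma}

\begin{proof}
We write $\equiv$ for equality up to terms that are locally bounded by a
constant times $|Q|$. Consider the smooth function
$G(z,\zeta)=\Phi(4|\zeta|^2/\lambda^2,\nu^2)$. Then $H=G(z,p)$, and
$\cH=G(z,p_0)$ because $2|p_0|/\lambda=|w|$. Hence $H\equiv\cH$. Since
$2p_0\bar A/\lambda=wA$, equations \eqref{eqnu} and \eqref{eqA} give
\begin{equation}\label{mod}
\nu_z\equiv-mA,\qquad u_z\equiv2\nu mA,\qquad
A_{\bar z}\equiv\tfrac\lambda2\,\nu\bar h .
\end{equation}
From these relations and \eqref{odeg} we obtain
\begin{align*}
(p_0)_{\bar z}=2g'u_{\bar z}A^2+4gAA_{\bar z}
&\equiv\lambda\nu A\,(\bar m\,u\,g'+2\bar h\,g)\\
&=\lambda\nu A\,\big(m\cH'+\tfrac c2\big)
\equiv\tfrac\lambda2\,(\cH_z+c\,\nu A).
\end{align*}
Subtract this from the Codazzi equation \eqref{cod} and apply the chain rule:
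\[
Q_{\bar z}\equiv\tfrac\lambda2\,(H-\cH)_z
\equiv\tfrac\lambda2\,\big(G_\zeta(z,p)\,Q_z
+G_{\bar\zeta}(z,p)\,\overline{Q_{\bar z}}\,\big).
\]
At $(z,p)$ we have
$\frac\lambda2|G_\zeta|=\frac\lambda2|G_{\bar\zeta}|=\sqrt t\,|\Phi_t|$. By
ellipticity, this is locally bounded by a constant $b<1/2$. Thus
$|Q_{\bar z}|\le b\,(|Q_z|+|Q_{\bar z}|)+C|Q|$, which gives \eqref{belt} with
$k=b/(1-b)<1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{The case of slices}
Suppose first that $\tau=\Phi(0,1)=0$. On any surface of $\cW$ we then have,
locally, $|H|\le k\sqrt t+C(1-\nu^2)$ with $k<1$. By \eqref{eqA},
\[
|A_{\bar z}|\le k|\nu p|+C'|A|\le k|A_z|+C''|A| .
\]
Lemma \ref{hopf} shows that $A\,dz$ vanishes on $\Sigma$ and on $S$, so both
surfaces lie in horizontal slices. The sphere $\Sigma$ covers its slice. Hence
$\kappa>0$ and $\Sigma$ is a slice, and so is the inextendible surface $S$. All
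the assertions are clear in this case.

From now on we assume that $(\Phi(0,1),\tau)\ne(0,0)$.

\subsection{Vanishing of $Q$}
Cut off $\Phi$ as in Section \ref{cut}, and let $w$ be given by Proposition
\ref{sol}. By Lemmas \ref{ineq} and \ref{hopf}(a), $Q=0$ on $\Sigma$. So the
relations \eqref{mod} are equalities on $\Sigma$.

As $m\ne0$, the critical points of $\nu$ are exactly the zeros of $A$, that is,
the points where $\nu=\pm1$. At such a point $u=0$ and $p=0$, so $A_z=0$ and
$A_{\bar z}=\pm\lambda\bar m/2\neq0$. Hence \emph{the critical points of $\nu$
are isolated, and $\nu(\Sigma)=[-1,1]$.}

In particular $u$ takes every value in $[0,1]$ on $\Sigma$, where $|w|^2=t$.
Therefore $|w|^2\le t_\Sigma$ on $[0,1]$, and the cut-off has no effect on
$\cH$. So $w$ also solves \eqref{ode} for the original function $\Phi$, to
which we now return. Lemmas \ref{ineq} and \ref{hopf}(b) then give $Q=0$ on $S$
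as well.

\subsection{Rotational symmetry}
Let $\cL=(\text{position},\eta)$ denote the lift of a surface to the unit
tangent bundle $TU(M)$.

\medskip
\noindent{\bf Claim.} \emph{The lift of $\Sigma$ is an embedding. If
$\Sigma'\in\cW$ has $Q=0$ and $\cL(\Sigma')$ meets $\cL(\Sigma)$, then
$\cL(\Sigma')\subset\cL(\Sigma)$.}

\smallskip
\noindent\emph{Proof of the Claim.} On a surface of $\cW$ with $Q=0$ we have
$p=2gA^2$ and $H=\cH$. Equivalently,
\[
II(X,X)=\cH(u)\,|X|^2+\re\Big(g(u)\,\big(\langle\xi,X\rangle
-i\langle\xi,\eta\times X\rangle\big)^2\Big),\qquad
u=1-\langle\eta,\xi\rangle^2 .
\]
So the derivative of $\eta$ is a fixed smooth function of the point of $TU(M)$.
In other words, the lifts of all these surfaces are integral surfaces of one
smooth field of $2$-planes on $TU(M)$. Two integral surfaces through a point
agree near it, since both are swept out by the flows of two vector fields that
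span the planes.

It follows that the set of points of $\Sigma'$ whose lift lies in $\cL(\Sigma)$
is open. It is also closed, which proves the second statement. It also follows
that $\cL(\Sigma)$ is an embedded surface, covered by $\Sigma$ and oriented by
$\eta$. A sphere covers an orientable surface only trivially, so the Claim is
proved.

\medskip
As a consequence, \emph{every orientation preserving isometry of $M$ that fixes
a point of $\cL(\Sigma)$ induces an isometry of $\Sigma$.}

Choose $o\in\Sigma$ with $\nu(o)=1$. The rotations about the fiber through $o$
fix $\cL(o)$. Hence $\Sigma$ is a sphere of revolution, and it meets its axis
orthogonally at $o$. Next, move $S$ by an orientation preserving isometry so
that the lift of its point on the axis is $\cL(o)$. By the Claim, $S$ is
contained in $\Sigma$. As $S$ is inextendible, $S=\Sigma$. This proves (1) and
(2).

\subsection{The shape of $\Sigma$}
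Let $s\in[0,\ell]$ be the arclength of a meridian geodesic of $\Sigma$, from
$o$ to the other fixed point of the rotations. Then $\nu=\nu(s)$. Since the
critical points of $\nu$ are isolated, $\nu'(s)\neq0$ on $(0,\ell)$. So $\nu$
decreases strictly from $1$ to $-1$, which is (6). The sets
$\Sigma_\pm=\{\pm\nu\ge0\}$ are therefore rotational disks, bounded by the same
parallel.

Take a point $q$ of this parallel, and let $\gamma$ be the geodesic of $M$ with
initial velocity $\eta(q)$. It is horizontal, because $\nu(q)=0$. The half-turn
$\Psi$ about $\gamma$ fixes $\cL(q)$ and reverses $\xi$. Thus it preserves
$\Sigma$ and exchanges $\Sigma_+$ with $\Sigma_-$. Moreover, $\eta(q)$ is
horizontal and orthogonal to the rotational Killing field, so the geodesic
$\pi\circ\gamma$ passes through $\pi(o)$. Hence $\gamma$ meets the axis, and it
does so orthogonally. This proves (5).

On the interior of $\Sigma_+$ we have $\nu>0$, so there $\pi$ is a local
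diffeomorphism that commutes with the rotations. It therefore sends the
parallels bijectively onto non-degenerate circles centered at $\pi(o)$, whose
radii $r(s)$ satisfy $r'(s)\ne0$. So $r$ is strictly increasing, and $\pi$ maps
the interior of $\Sigma_+$ diffeomorphically onto an open geodesic disk $\cD$.
The boundary of $\Sigma_+$ projects into $\partial\cD$. It is embedded, since
the rotations act freely on their non-trivial orbits. Thus $\Sigma_+$ is
embedded. Finally, $\Psi$ projects to the reflection in $\pi\circ\gamma$, which
preserves $\cD$. So $\Sigma_-$ has the same properties, and (4) holds.

Assume now that $M$ is not compact. In $\S^2(\kappa)\times\R$ the boundary of
$\Sigma_+$ avoids the antipodal fiber, because that fiber is pointwise fixed.
So in all cases $\Sigma_+$ is a graph $x_3=\varphi(\rho)$, $0\le\rho\le\rho_0$,
in cylindrical coordinates. Normalize $\varphi(\rho_0)=0$. Then $\gamma$ is a
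radial line at height zero, and $\Sigma_-$ is the graph of $-\varphi$. To prove
(3) we must check that $\varphi\neq0$ on $[0,\rho_0)$.

If $\tau=0$, the first formula in \eqref{graph} gives $\varphi'\ne0$ for
$\rho>0$, since $\nu<1$ there. If $H$ does not change sign, the second formula
shows that $\varphi'$ does not change sign either. In both cases $\varphi$ is
monotonic. Also $|\varphi'|\to\infty$ as $\rho\to\rho_0$, because $\nu\to0$.
Hence $\varphi$ vanishes only at $\rho_0$, and the proof of Theorem \ref{main}
is complete. \qed

\section{Non-embedded Weingarten spheres}\label{sec6}

When $\tau\neq0$, the term $\tau^2\rho^2$ in \eqref{graph} allows $\nu$ to be
monotonic while the height $\varphi$ is not. The two halves of the bigraph may
then cross. This possibility is not addressed in \cite{GM3}, where the height
is shown to be monotonic only for $\tau=0$ (see \cite[Lemma 4.4]{GM3}).

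\begin{proof}[Proof of Proposition \ref{counter}]
Fix $\delta>0$ with $4+\kappa\delta^2>0$, and let $\varepsilon>0$. In the
coordinates $(x_1,x_2,x_3)$, where $x_1+ix_2=\rho e^{i\theta}$, define
$\psi:\S^2\to M$ by
\[
\psi(y_1,y_2,y_3)=\big(\delta y_1,\ \delta y_2,\ \varepsilon(2y_3^3-y_3)\big).
\]
This is a rotational immersion, since the derivative of $2y_3^3-y_3$ does not
vanish at $y_3=0$. It is not an embedding, because it identifies the two
parallels $y_3=\pm1/\sqrt2$.

Put $\zeta=y_3^2$. By \eqref{graph},
\[
\nu^{-2}=1+\tau^2\delta^2(1-\zeta)+\varepsilon^2\,\frac{B(\zeta)}{\zeta},\qquad
B(\zeta)=\frac{(1-\zeta)(6\zeta-1)^2}{\delta^2}
\Big(1+\frac{\kappa\delta^2}{4}(1-\zeta)\Big)^2 .
\]
Here $B$ is a polynomial with $B(0)>0$, so the derivative of $B(\zeta)/\zeta$
is bounded above on $(0,1]$. As $\tau\neq0$, for small $\varepsilon$ the
function $\nu^{-2}$ has negative derivative on $(0,1]$. Moreover, $\nu^2=1$ at
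$\zeta=1$. At $\zeta=0$ the function $\nu^2$ is smooth and vanishes, with
derivative $1/(\varepsilon^2B(0))$. Hence $\zeta\mapsto\nu^2$ is a
diffeomorphism of $[0,1]$.

The mean curvature of $\psi$ is smooth on $\S^2$ and rotationally invariant, so
it is a smooth function of $y_3\in[-1,1]$. This function is even. Indeed, the
half-turn $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$ induces on $\S^2$ the
orientation preserving map $(y_1,y_2,y_3)\mapsto(y_1,-y_2,-y_3)$. Therefore $H$
is a smooth function of $\zeta$, and hence of $\nu^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR1} U. Abresch, H. Rosenberg, A Hopf differential for constant mean
curvature surfaces in $\S^2\times\R$ and $\H^2\times\R$, \emph{Acta Math.}
{\bf 193} (2004), 141--174.

\bibitem{AR2} U. Abresch, H. Rosenberg, Generalized Hopf differentials,
\emph{Mat. Contemp.} {\bf 28} (2005), 1--28.

\bibitem{ACT} H. Alencar, M. do Carmo, R. Tribuzy, A theorem of Hopf and the
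Cauchy--Riemann inequality, \emph{Comm. Anal. Geom.} {\bf 15} (2007), 283--298.

\bibitem{AlR} H. Alencar, H. Rosenberg, Spheres under a Cauchy--Riemann
inequality in $E(\kappa,\tau)$, and non-CMC Hopf tori, arXiv:2609.23227.

\bibitem{BN} L. Bers, L. Nirenberg, On a representation theorem for linear
elliptic systems with discontinuous coefficients and its applications,
\emph{Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali
(Trieste, 1954)}, Cremonese, Roma, 1955, 111--140.

\bibitem{Br} R.L. Bryant, Complex analysis and a class of Weingarten surfaces,
arXiv:1105.5589.

\bibitem{Ch} S.S. Chern, On special $W$-surfaces, \emph{Proc. Amer. Math. Soc.}
{\bf 6} (1955), 783--786.

\bibitem{D} B. Daniel, Isometric immersions into 3-dimensional homogeneous
manifolds, \emph{Comment. Math. Helv.} {\bf 82} (2007), 87--131.

\bibitem{DM} B. Daniel, P. Mira, Existence and uniqueness of constant mean
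curvature spheres in ${\rm Sol}_3$, \emph{J. Reine Angew. Math.} {\bf 685}
(2013), 1--32.

\bibitem{F} I. Fern\'andez, Rotational elliptic Weingarten surfaces in
$\S^2\times\R$ and the Hopf problem, \emph{J. Math. Anal. Appl.} (2023).

\bibitem{FM} I. Fern\'andez, P. Mira, Constant mean curvature surfaces in
3-dimensional Thurston geometries, \emph{Proceedings of the ICM 2010},
arXiv:1004.4752.

\bibitem{GM1} J.A. G\'alvez, P. Mira, A Hopf theorem for non-constant mean
curvature and a conjecture of A.D. Alexandrov, \emph{Math. Ann.} {\bf 366}
(2016), 909--928.

\bibitem{GM2} J.A. G\'alvez, P. Mira, Uniqueness of immersed spheres in
three-manifolds, \emph{J. Differential Geom.} {\bf 116} (2020), 459--480.

\bibitem{GM3} J.A. G\'alvez, P. Mira, Rotational symmetry of Weingarten spheres
in homogeneous three-manifolds, arXiv:1807.09654. Statements and numbering
refer to the arXiv version.

\bibitem{HW} P. Hartman, A. Wintner, Umbilical points and $W$-surfaces,
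\emph{Amer. J. Math.} {\bf 76} (1954), 502--508.

\bibitem{Ho} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes
in Math. {\bf 1000}, Springer, 1983.

\end{thebibliography}

\end{document}
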